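\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\bc}{\mathbf c}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
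\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Mbst}{\ov{\mathcal M}_{g,n}}
\newcommand{\Mb}{\ov M_{g,n}}
\newcommand{\Mt}{\ov M_{g,n}^{\trop}}
\newcommand{\St}{\ov S^{\trop}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Tropicalizing higher spin curves in any characteristic]{Tropicalizing moduli spaces of higher spin curves over an arbitrary non-Archimedean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the skeleton of the moduli space of $r$-spin curves, and of curves with any finite collection of roots of tautological line bundles, over every complete algebraically closed non-Archimedean field. There is no restriction on the characteristic or on the residue characteristic $p$. The skeleton is a moduli space of spin tropical curves, and the locus of ordinary reduction retracts onto it. In mixed characteristic, when $p$ divides $r$, it branches along affine walls inside the cones of the moduli space of tropical curves. The proof computes the monodromy of abelian level structures at every point of the skeleton of $\Mb$ in terms of Dehn twists on a handlebody.
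\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}

The moduli space of tropical curves sits inside the Berkovich analytification of $\Mb$ as its skeleton \cite{ACP}. Given a moduli space that is finite over $\Mb$, one would like a tropical description of the part lying over this skeleton. Caporaso, Melo and Pacini \cite{CMP} obtained one for Cornalba's space of stable spin curves \cite{Cor}. They showed that its skeleton is a moduli space of spin tropical curves, and that the tropicalization map is compatible with that of $\Mb$. Their ground field is trivially valued and has characteristic different from $2$, so that the moduli stack is toroidal.

This paper removes both hypotheses and treats roots of any order. We consider a moduli space $\pi\colon\ov S\to\Mb$ of curves with finitely many roots of line bundles of the form $\omega^{k}(-\sum\mu_ip_i)$. This includes $r$-spin curves, multiple-spin curves, abelian covers and abelian level structures. The ground field $K$ is any complete algebraically closed non-Archimedean field, and the \emph{skeleton} of $\ov S$ is
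\[
\Sk(\ov S):=(\pi^{\an})^{-1}\bigl(\Sk(\Mb)\bigr).
\]
In the toroidal situation this is the usual skeleton. When the residue characteristic $p$ divides the order of a root, the cover is inseparable modulo $p$ and the toroidal argument is no longer available. We proceed as follows.

\begin{enumerate}[(1)]
\item We represent tropical curves by weighted systems of discs in a handlebody, and use this to construct a moduli space $\St$ of spin tropical curves. It depends on the valuation of $p$.
\item We describe the connected components of the ordinary part of each boundary stratum, and compute the monodromy of $\pi$ at each point of $\Sk(\Mb)$.
\item We identify $\St$ with $\Sk(\ov S)$ and construct a tropicalization map.
\end{enumerate}

The specialization of theta characteristics to tropical curves is studied in \cite{JL} and \cite{CMP2}. For roots of higher order, Abreu, Pacini and Secco \cite{APS} constructed a tropical moduli space governed by flows on graphs. It receives a map from the skeleton of Jarvis's space \cite{Jar}, but is not isomorphic to it. Over $\CC$, Glynn \cite{Gly} describes the skeleton of any Hurwitz space by means of multicurves. When $p$ does not divide the orders of the roots, our statement is of the same topological nature and follows by standard methods. The substance of this paper is the remaining case.

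There, the answer for modular curves can be read off from the theorems of Igusa and Katz--Mazur \cite{KM}, which we use. At the vertex of the skeleton the question is one about the generic curve in characteristic $p$; see Ekedahl \cite{Eke} for its \'etale $p$-power torsion and Pacini--Testa \cite{PT} for theta characteristics in characteristic $2$. The numbers that define our walls are the classical splitting radii of the map $t\mapsto t^{p^j}$, familiar from wild covers of Berkovich curves \cite{CTT}. For the relation between handlebodies and tropical curves see, for example, \cite{HP}.

\subsection{Outline of the paper}

The orders of the roots are recorded by a finite abelian group $A$, and $q$ denotes the largest power of $p$ dividing its exponent.

In Section~\ref{sec:trop} we write a tropical curve $\Gamma$ as a weighted system $\bc$ of meridians on the boundary of a handlebody. The mapping class group acts on the topological spin structures through a finite group $\Pi$, and we define a subgroup $D_\Gamma\subset\Pi$. In mixed characteristic it has two kinds of generators:
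\begin{itemize}
\item the products of Dehn twists disjoint from $\bc$ that preserve the span of the meridians in homology modulo $q$;
\item for each meridian $d$ and each $j\geq0$, the $p$-primary part of the power $T_d^{p^j}$ of the Dehn twist, provided that the curves of $\bc$ met by $d$ have total weight at most $\bigl(j+\frac p{p-1}\bigr)\val(p)$.
\end{itemize}
The set $S_\Gamma^{\trop}$ of spin structures on $\Gamma$ is a set of $D_\Gamma$-orbits. When $\Gamma$ has no vertex weights we give it in closed form, in terms of flows and of distances between edges (Proposition~\ref{prop:pure}).

\begin{thmA}
The space $\St$ has pure dimension $3g-3+n$, and the fiber of the forgetful map $\pi^{\trop}\colon\St\to\Mt$ over $\Gamma$ is $S^{\trop}_\Gamma/\Aut(\Gamma)$. If $q=1$ or $\chr K=p$, then $\St$ is an extended generalized cone complex. Otherwise $S_\Gamma^{\trop}$ may depend on the edge lengths. It changes only when the total length of a set of edges crosses one of the values $\bigl(j+\frac1{p-1}\bigr)\val(p)$ with $p\leq p^j\leq q$.
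\end{thmA}

In Section~\ref{sec:alg} we introduce the Galois cover $\ov\cY\to\Mbst$ with group $\Pi$ and study its boundary strata over the ordinary locus. Section~\ref{sec:mon} contains the main computation. The following is an informal version of Theorem~\ref{thm:mon}.

\begin{thmB}
Assume $\chr K=0$. Once the dual graph is rigidified, the decomposition group of $\ov\cY\to\Mbst$ at the point of the skeleton corresponding to $\Gamma$ is $D_\Gamma$.
\end{thmB}

In Section~\ref{sec:sk} we deduce our main result. We write $\ov S^{\ord}\subset\ov S^{\an}$ for the locus of curves with ordinary stable reduction if $q>1$, and we put $\ov S^{\ord}=\ov S^{\an}$ if $q=1$. It always contains the skeleton.

\begin{thmC}
For every $K$ there is a homeomorphism $\St\cong\Sk(\ov S)$ over $\Mt$. Its inverse extends to a continuous map $\Trop_{\ov S}$, with connected fibers, for which the following diagram commutes.
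\[
\xymatrix{
\ov S^{\ord}\ar[rr]^{\Trop_{\ov S}}\ar[d]_{\pi^{\an}}&&\St\ar[d]^{\pi^{\trop}}\\
\Mb^{\an}\ar[rr]^{\Trop}&&\Mt}
\]
\end{thmC}

For theta characteristics over a trivially valued field of characteristic different from $2$, this is the tropicalization of \cite{CMP}. The restriction to ordinary reduction cannot be dropped: for theta characteristics over $\CC_2$ there is no retraction of all of $\ov S^{\an}$ onto the skeleton (Remark~\ref{rem:sharp}). For $q>1$ we do not claim that $\Trop_{\ov S}$ is a deformation retraction.

\subsection{Curves and roots}\label{sub:roots}

Throughout, $2g-2+n>0$, and $K$ is an algebraically closed field, complete for a possibly trivial valuation $\val$. Its valuation ring is $K^\circ$ and its residue field $k$ has characteristic $p\geq0$.

We fix a finite abelian group $A=\bigoplus_j\ZZ/r_j$ and elements $J=(k_j)_j$ and $\mu_i=(\mu_{ij})_j$ of $A$, for $1\leq i\leq n$, with $\sum_i\mu_i=(2g-2)J$. A \emph{spin structure} on a smooth pointed curve $(X,p_1,\dots,p_n)$ is a tuple of classes $\cL_j\in\Pic(X)$ with
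\[
\cL_j^{\otimes r_j}\cong\omega_X^{\otimes k_j}\Bigl(-\sum_i\mu_{ij}p_i\Bigr).
\]
The choice of integers representing $k_j$ and $\mu_{ij}$ is immaterial. Spin structures form a stack $\cS$ over $\ZZ$, which is a torsor over $\mathcal M_{g,n}$ under $\prod_j\Pic^0[r_j]$. Over $K$ we let $\ov\cS$ be the relative normalization of $\Mbst$ in $\cS_{\mathrm{red}}$, and $\ov S$ its coarse space. For $A=\ZZ/2$, $J=1$, $\mu_i=0$ and $\chr K\neq2$, this is the coarse space of stable spin curves.

Let $N$ be the exponent of $A$. We write $N=qN'$, where $q$ is the largest power of $p$ dividing $N$, and $q=1$ if $p=0$. By the \emph{wild mixed case} we mean the case $\chr K=0$ and $q>1$.

\subsection{Graphs and disc systems}\label{sub:discs}

We use stable graphs, extended tropical curves and their moduli space $\Mt$ as in \cite{ACP}. Legs count as half-edges.

Fix an oriented handlebody $V$ of genus $g$ with $n$ marked points on $\partial V$, and let $\Sigma$ be their complement in $\partial V$. Let $\Mod(\Sigma)$ be the pure mapping class group, and $\Mod(V)$ the subgroup of classes that extend over $V$. A \emph{meridian} is a simple closed curve in $\Sigma$ that bounds a disc in $V$. A \emph{disc system} is a set $\bc$ of disjoint meridians, up to isotopy, whose dual graph $G$ is stable. We identify $\bc$ with the edge set $E$ of $G$. The components $\Sigma_v$ of $\Sigma\smallsetminus\bc$ are the \emph{pieces}. The \emph{holes} of a piece, that is, its punctures and boundary circles, correspond to the half-edges at $v$.

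Cutting $V$ along the discs leaves handlebodies. Hence every stable graph of genus $g$ with $n$ legs comes from a disc system, and every isomorphism of dual graphs is induced by an element of $\Mod(V)$. Let $\mathcal D$ be the space of pairs $(\bc,\ell)$ with $\ell\in(0,\infty]^{\bc}$, glued from the cones $[0,\infty]^{\bc}$ by deleting curves of weight zero. Then $\mathcal D/\Mod(V)=\Mt$. We write $\Gamma=(\bc,\ell)$ both for a point of $\mathcal D$ and for its tropical curve, and $\ell(F)=\sum_{e\in F}\ell_e$ for $F\subset\bc$.

A \emph{cut refinement} of $\bc$ is obtained by adding, in each piece of genus $w$, disjoint meridians $a_1,\dots,a_w$ with connected complement. Any two cut refinements are joined by a sequence of cut refinements in which consecutive terms can be made disjoint. This is the usual disc surgery. An outermost subdisc of the second system splits a disc of the first into two discs, and replacing it by the appropriate one gives a disjoint cut refinement that has fewer intersections with the second.

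\subsection{Spin structures on the surface}

Let $\wt H=H_1(UT\Sigma;\ZZ/N)$, where $UT\Sigma$ is the unit tangent bundle. It carries the intersection pairing pulled back from $\partial V$. Let $z\in\wt H$ be the class of a fiber, and $\vec c$ the class of the tangent lift of an oriented simple closed curve $c$. With the appropriate sign convention, a Dehn twist acts by
\begin{equation}\label{eq:twist}
T_c(x)=x+\langle c,x\rangle\,\vec c.
\end{equation}
For a hole $h$ of a subsurface, let $c_h$ run counterclockwise around it and put $\kappa_h=\vec c_h-z$. In a connected subsurface of genus zero, $\sum_h\kappa_h=-2z$, and a curve running counterclockwise around a set $Z$ of holes has class
\begin{equation}\label{eq:planar}
z+\sum_{h\in Z}\kappa_h .
\end{equation}
Reversing the orientation of $c$ changes the sign of $\vec c$. See \cite{HJ} for these formulas.

Over $\CC$, a root $\cL_j$ defines a cyclic cover of the bundle of nonzero tangent vectors of $X\smallsetminus\{p_i\}$, by extracting in $\cL_j^{-1}$ the $r_j$-th roots of the $k_j$-th power of a vector. Taking monodromy identifies the fiber of $\cS_\CC\to\mathcal M_{g,n}$, as a $\Mod(\Sigma)$-set, with
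\[
\Phi=\{\phi\in\operatorname{Hom}(\wt H,A):\ \phi(z)=J,\ \phi(\kappa_i)=\mu_i\text{ for each puncture }i\}.
\]

\section{Spin tropical curves}\label{sec:trop}

\subsection{The groups of a disc system}

Let $\Pi$ be the image of $\Mod(\Sigma)$ in $\Aut(\wt H)$. Write $\wt H=\wt H'\oplus\wt H_p$, with summands killed by $N'$ and $q$. By \eqref{eq:twist}, some power $\tau_c$ of $T_c$ acts as $T_c$ on $\wt H_p$ and trivially on $\wt H'$. So any subgroup of $\Pi$ generated by twists is the product of a \emph{factor at $p$}, acting on $\wt H_p$, and a \emph{factor away from $p$}, acting on $\wt H'$.

Let $L\subset H_1(\partial V;\ZZ/q)$ be the Lagrangian spanned by the meridians, and $\wt L\subset\wt H_p$ its preimage. We set
\[
P=\{f\in\Pi: fL=L\},\qquad U=\{f\in\Pi: f\text{ is the identity on }\wt H'\oplus\wt L\}.
\]
The group $P$ contains the image of $\Mod(V)$ and normalizes $U$. Elements of $U$ act trivially on $\wt H_p/\wt L$, so $U$ is abelian and killed by $q$. It contains $\tau_d$ for every meridian $d$.

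For a disc system $\bc$, let $I_\bc\subset\Pi$ be generated by the twists about the curves of $\bc$, and $\Pi_\bc\supset I_\bc$ by the twists about all curves disjoint from $\bc$. Put $P_\bc=P\cap\Pi_\bc$. Let $\Mod(V)_\bc$ be the group of elements of $\Mod(V)$ that preserve $\bc$ and induce the identity of its dual graph. Its image lies in $P_\bc$.

For $x,y\in\wt H_p$, let $x^{[2]}$ be the endomorphism $\langle x,-\rangle x$, and let $x\cdot y=(x+y)^{[2]}-x^{[2]}-y^{[2]}$. Thus $\tau_c=1+\vec c^{\,[2]}$. By \eqref{eq:planar}, the $\tau_c$ with $c$ in a connected subsurface of genus zero generate the group $1+R$, where $R$ is spanned by
\begin{equation}\label{eq:gens}
\kappa_h^{[2]}+z\cdot\kappa_h\qquad\text{and}\qquad\kappa_h\cdot\kappa_{h'}\quad(h\neq h').
\end{equation}
In particular it is generated by the twists around single holes, together with one twist around each pair of holes.

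We call a disc system \emph{basic} if all its pieces have genus zero, or if one piece is a torus with one hole and the others are pairs of pants.

\begin{lemma}\label{lem:group}
Let $\bc$ be a disc system and $\bc^+$ a cut refinement.
\begin{enumerate}[(a)]
\item $U\cap\Pi_\bc$ is the factor at $p$ of $\Pi_{\bc^+}$. In particular, it is generated by the $\tau_d$ for the meridians $d$ disjoint from $\bc$.
\item $P_\bc$ is generated by the image of $\Mod(V)_\bc$ and the groups $P_{\bc'}$ for the basic disc systems $\bc'\supset\bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a piece $\Sigma_v$ of genus $w$, with its curves $a_1,\dots,a_w$ from $\bc^+$. Choose curves $b_i$ meeting $a_i$ once, with the sets $a_i\cup b_i$ pairwise disjoint. The boundary of a neighborhood of $a_i\cup b_i$ is a meridian. Let $\Pi_v$ be generated by the $\tau_c$ with $c\subset\Sigma_v$, and let $U_v=1+R_v\subset U$ be generated by those with $c$ disjoint from all $a_i$. If $w=0$ then $\Pi_v=U_v$, so assume $w\geq1$ in Steps 1 and 2.

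Let $B_v\subset\wt H_p$ be spanned by the classes $\kappa_h$ of the holes of $\Sigma_v$ and, if $w\geq2$, by $2z$. For $\beta\in B_v$ set
\[
E_i(\beta)=1+\vec b_i\cdot\beta+\beta^{[2]}.
\]
If $\beta$ is one of these generators, with a suitable sign, then $E_i(\beta)=\tau_{b'}\tau_{b_i}^{-1}$, where $b'$ is a band sum of $b_i$ with $c_h$, or with the boundary of another handle. Up to a twist about a meridian, $T_{b'}T_{b_i}^{-1}$ pushes that hole, or that solid handle, around $b_i$. So it lies in $\Mod(V)_\bc$.

\smallskip
\emph{Step 1. The set $\Theta_v=\{u\prod_iE_i(\beta_i): u\in U_v,\ \beta_i\in B_v\}$ is a group.}

Let $\Lambda\supset B_v$ be spanned by the classes $\kappa$ of the holes of $\Sigma_v\smallsetminus\bigcup a_i$. The classes of the two sides of $a_j$ add up to $-2z$. By \eqref{eq:gens}, for the class $\kappa$ of any other hole we get $2z\cdot\kappa\in R_v$, and then $\kappa\cdot\kappa=2\kappa^{[2]}\in R_v$. It follows that
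\[
\beta\cdot\lambda\in R_v\quad\text{and}\quad\beta^{[2]}+z\cdot\beta\in R_v\qquad\text{for all }\beta\in B_v,\ \lambda\in\Lambda .
\]
Hence $(x+\beta)^{[2]}-x^{[2]}\in R_v$ for $x\in z+\Lambda$. Since $E_i(\beta)$ changes such an $x$ by a multiple of $\beta$, it normalizes $U_v$. The $E_i(\beta)$ commute with each other, because the $\vec b_i$ and the elements of $B_v$ are mutually orthogonal. Finally, $E_i(\beta+\beta')=E_i(\beta)E_i(\beta')(1+\beta\cdot\beta')$. This proves the claim. It also shows that $\Theta_v$ is generated by factors at $p$ of elements of $\Mod(V)_\bc$.

\smallskip
\emph{Step 2. Let $H_v$ be the first homology modulo $q$ of $\Sigma_v$ with its holes filled. The kernel of $\Pi_v\to\Sp(H_v)$ lies in $\Theta_v$.}

This kernel is the image of $\mathcal K=\ker(\Mod(\Sigma_v)\to\Sp_{2w}(\ZZ))$. For $w\geq2$, this holds because $\tau_c^q=1$ and the congruence subgroup of level $q$ is generated by $q$-th powers of transvections \cite{Men}. For $w=1$, the group $\Mod(\Sigma_v)$ is generated by $\mathcal K$, $T_{a_1}$ and $T_{b_1}$, and \eqref{eq:twist} shows that $\tau_{a_1}$ and $\tau_{b_1}$ generate a copy of $\SL_2(\ZZ/q)$.

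By the Birman exact sequence \cite[Ch.~4]{FM}, $\mathcal K$ is generated by:
\begin{itemize}
\item twists around one or two holes, about curves disjoint from the $a_i$;
\item pushes of a hole around $a_i$ or around $b_i$;
\item the Torelli group of a genus $w$ subsurface with one boundary circle that contains all $a_i$ and $b_i$.
\end{itemize}
The twists and the pushes around $a_i$ map to $U_v$, and the pushes around $b_i$ map to $\Theta_v$. The Torelli group acts trivially if $w=1$. If $w\geq2$ it acts by maps $1+2z\cdot x$, with $x$ in the span of the $\vec a_i$ and $\vec b_i$, since the Chillingworth class is even \cite{Joh}. These lie in $\Theta_v$ by Step 1.

\smallskip
\emph{Step 3. Conclusion.}

An element $f$ of the factor at $p$ of $\Pi_\bc$ is a product of commuting elements $f_v\in\Pi_v$. It preserves $L$ if and only if each $f_v$ preserves the span $L_v\subset H_v$ of the $a_i$.

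Suppose $f\in U$. Then $f_v$ is the identity on $L_v$, so it acts on $H_v$ like an element of $U_v$. By Step 2, $f=u\prod_{v,i}E_{v,i}(\beta_{v,i})$ with $u\in\prod_vU_v$. This element moves $\vec a_{v,i}$ by $\pm\beta_{v,i}$. So all $\beta_{v,i}$ vanish and $f=u$, which proves (a).

The group $\Mod(\Sigma_v)$ is generated by the twists about the $b_i$ and about curves disjoint from the $a_i$ \cite[Sect.~4.4]{FM}. So the subgroup described in (b) contains the factor of $\Pi_\bc$ away from $p$. It then contains the factors at $p$ of the elements of $\Mod(V)_\bc$, hence each $U_v$ and $\Theta_v$. The stabilizer of $L_v$ in $\Sp(H_v)$ is generated by the image of $U_v$, by handle slides, which induce $\SL_w(\ZZ/q)$ on $L_v$, and by the diagonal matrices in $\langle\tau_{a_1},\tau_{b_1}\rangle=\SL_2(\ZZ/q)$. These matrices lie in $P_{\bc'}$ for a basic $\bc'$. Together with Step 2, this proves (b).
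\end{proof}

\subsection{The moduli space of spin tropical curves}

In the wild mixed case we define, for $\lambda\in[0,\infty]$,
\[
\nu(\lambda)=\min\Bigl\{j\in\ZZ_{\geq0}:\ \lambda\leq\Bigl(j+\frac p{p-1}\Bigr)\val(p)\Bigr\},
\]
with the conventions $\nu(\infty)=\infty$ and $p^\infty=0$. For $j\geq1$ we have
\begin{equation}\label{eq:nu}
\nu(\lambda)\geq j\iff\lambda>\lambda_j:=\Bigl(j+\frac1{p-1}\Bigr)\val(p).
\end{equation}

\begin{defi}\label{def:D}
Let $\Gamma=(\bc,\ell)\in\mathcal D$. For $F\subset\bc$, let $U_F$ be generated by the $\tau_d$ for the meridians $d$ disjoint from $\bc\smallsetminus F$. In the wild mixed case we put
\[
U_\Gamma=\prod_{F\subset\bc}(U_F)^{p^{\nu(\ell(F))}}\subset U,\qquad D_\Gamma=P_\bc\,U_\Gamma .
\]
In all other cases we put $D_\Gamma=P_\bc$.
\end{defi}

By Lemma~\ref{lem:group}(a),
\begin{equation}\label{eq:UF}
U_F=U\cap\Pi_{\bc\smallsetminus F},\qquad\text{and}\qquad U_F=U_{F'}\ \text{ for a maximal forest }F'\subset F .
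\end{equation}
So $P_\bc$ normalizes $U_\Gamma$ and $D_\Gamma$ is a group. Moreover $D_\Gamma\cap U=U_\Gamma$, because $P_\bc\cap U=U_\emptyset\subset U_\Gamma$.

Let $\ov\Phi$ be the quotient of $\Phi$ in which two homomorphisms are identified if they agree on $\wt H'\oplus\wt L$. The group $P$ acts on it. We set $\Phi_K=\Phi$ if $\chr K=0$, and $\Phi_K=\ov\Phi$ otherwise.

\begin{defi}
A \emph{spin structure} on $\Gamma$ is an element of $S_\Gamma^{\trop}:=\Phi_K/D_\Gamma$. The \emph{moduli space of spin tropical curves} $\St$ is the quotient of $\mathcal D\times\Phi_K$ by the relations
\[
(\Gamma,\phi)\sim(f\Gamma,f\phi)\quad(f\in\Mod(V)),\qquad(\Gamma,\phi)\sim(\Gamma,f\phi)\quad(f\in D_\Gamma).
\]
\end{defi}

\begin{proof}[Proof of Theorem A]
For $f\in\Mod(V)$ we have $D_{f\Gamma}=fD_\Gamma f^{-1}$. The stabilizer of $\Gamma$ in $\Mod(V)$ is an extension of $\Aut(\Gamma)$ by $\Mod(V)_\bc$, which maps to $D_\Gamma$. So $\Aut(\Gamma)$ acts on $S_\Gamma^{\trop}$, and the quotient is the fiber of $\pi^{\trop}$. Every disc system extends to one with $3g-3+n$ curves. Hence $\St$ is the image of finitely many extended cones of this dimension, under maps with finite fibers; in particular it is quasi-compact.

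Outside the wild mixed case, $D_\Gamma=P_\bc$ does not depend on $\ell$ and grows when curves are deleted. So $\St$ is a colimit of extended cones along face maps. In the wild mixed case, \eqref{eq:nu} shows that for fixed $\bc$ the group $D_\Gamma$ depends only on which of the inequalities $\ell(F)>\lambda_j$ hold, for $p\leq p^j\leq q$.
\end{proof}

\begin{remark}\label{rem:comp}
The connected components of $\St$ are indexed by $\Phi_K/P$. Indeed, the $P$-orbit of $\phi$ is a locally constant function on $\St$. Decreasing all weights to zero joins any point to one with $\bc=\emptyset$, where $D_\Gamma=P$.
\end{remark}

\subsection{Pure tropical curves}

Suppose that all vertices of $G$ have weight zero. A \emph{flow} assigns to each half-edge $h$ an element $m_h\in A$. Writing $\mu_h=m_h-J$, we require that opposite half-edges have opposite values $m_h$, that $\mu_h=\mu_i$ on the $i$-th leg, and that the $\mu_h$ at each vertex add up to $-2J$. Each half-edge defines a class $[h]\in H^1(G;\ZZ)$, which is zero for a leg. For $h\neq h'$, let $\delta(h,h')\in[0,\infty]$ be the distance between their vertices in the graph obtained from $\Gamma$ by deleting the edges that contain $h$ or $h'$.

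\begin{prop}\label{prop:pure}
If $G$ has no vertex weights, then $S_\Gamma^{\trop}$ is a disjoint union, over all flows $m$, of torsors under $H^1(G;A)/R_\Gamma(m)$. The subgroup $R_\Gamma(m)$ is generated by:
\begin{enumerate}[(a)]
\item the classes $m_h[h]$;
\item the classes $\mu_h[h']+\mu_{h'}[h]$, for $h\neq h'$ at the same vertex;
\item in the wild mixed case, the $p$-primary parts of the classes
\[
p^{\nu(\delta(h,h'))}\bigl(\mu_h[h']+\mu_{h'}[h]\bigr),\qquad\text{for all }h\neq h';
\]
\item if $\chr K=p>0$, the whole $p$-primary part of $H^1(G;A)$.
\end{enumerate}
\end{prop}

\begin{proof}
An element $\phi\in\Phi$ defines the flow $m_h=\phi(\vec c_h)$. The quotient of $H_1(\partial V)$ by the curves of $\bc$ is $H_1(G)$, so the non-empty fibers of $\phi\mapsto m$ are torsors under $H^1(G;A)$. There are $|A|^g$ flows and $|\Phi|=|A|^{2g}$, so every flow occurs. Here $P_\bc=\Pi_\bc$. By \eqref{eq:twist} and \eqref{eq:planar} it preserves $m$ and acts through the translations (a) and (b). By \eqref{eq:UF} we only need the groups $U_F$ for forests $F$. The pieces of $\bc\smallsetminus F$ then have genus zero, and $h,h'$ are holes of the same piece exactly when their edges are not in $F$ and $F$ contains a path between their vertices. So \eqref{eq:gens} gives (c). Passing to $\ov\Phi$ gives (d).
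\end{proof}

\begin{example}\label{ex:level}
In the wild mixed case, $D_\Gamma$ acts on $H_1(\partial V;\ZZ/q)$, that is, on the $q$-torsion of the Jacobian, through the span of
\[
e^{[2]}\qquad\text{and}\qquad p^{\nu(\operatorname{dist}(e,e'))}\,e\cdot e'\qquad(e,e'\in E).
\]
Take for instance $A=\ZZ/p^a$, $J=0$ and $n=0$, and let $\Gamma$ be two loops joined by a bridge of length $\lambda$. The flow with values $1$ and $0$ on the loops carries $p^{\min(a,\nu(\lambda))}$ spin structures. As the bridge grows, they branch like a $p$-ary tree of depth $a$.
\end{example}

\begin{example}\label{ex:spin}
Let $A=\ZZ/2$, $J=1$ and $\mu_i=0$. A flow amounts to the subgraph $Q$ of edges with $m_h=0$, which has even degree at each vertex. Modulo (a) and (b), one copy of $\ZZ/2$ remains for each connected component of $Q$. For $p\neq2$ this matches the sign function of \cite{CMP}. In mixed characteristic $(0,2)$, the relations (c) identify the copies belonging to components at distance at most $\val(4)$. In characteristic $2$ only $Q$ remains.
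\end{example}

\section{Algebraic spin curves and the ordinary locus}\label{sec:alg}

\subsection{The strata in characteristic zero}

Let $\cY\to\mathcal M_{g,n}$ be the connected $\Pi$-cover over $\CC$ given by $\Mod(\Sigma)\to\Pi$, and $\ov\cY$ the normalization of $\Mbst$ in it. It is defined over $\ov\QQ$. When $\chr K=0$ we fix an embedding $\ov\QQ\subset K$, and then $\ov\cS=(\ov\cY\times\Phi)/\Pi$. Quotients of covers are always taken relative to the base stack. Note that $\cY$ is itself a component of a space of spin structures, namely that of $\phi=\mathrm{id}$ for $A=\wt H$, $J=z$ and $\mu_i=\kappa_i$.

For a stable graph $G$, let $\cN_G=\prod_v\ov{\mathcal M}_{w(v),n(v)}$, where $w(v)$ is the weight and $n(v)$ the number of half-edges at $v$. The gluing map $\cN_G\to\Mbst$ is finite and unramified. The \emph{interior} of $\cN_G$ is the locus where there are no further nodes. We recall the standard description of the boundary by pinching curves; see \cite[Ch.~XV--XVI]{ACG} or \cite{HV}.

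\begin{fact}\label{fact:strata}
A disc system $\bc$ with dual graph $G$ determines a connected component $Y_\bc$ of $(\ov\cY\times_{\Mbst}\cN_G)_{\mathrm{red}}$, whose stabilizer in $\Pi$ is $\Pi_\bc$. Over a geometric point of the interior, each point of $Y_\bc$ has stabilizer $I_\bc$, and the inertia along the branch of the boundary indexed by $e\in\bc$ is generated by $T_e$. The construction is equivariant under $\Mod(V)$, and gluing maps $Y_{\bc'}$ to $Y_\bc$ when $\bc'\supset\bc$.
\end{fact}

\subsection{Tubes}

If $q>1$, a stable curve in characteristic $p$ is \emph{ordinary} when the components of its normalization have ordinary Jacobians. If $q=1$ we call every curve ordinary. The condition is open, and it holds on a dense subset of every $\cN_G$. For $p>0$, let $\fM$ be the formal completion of $\Mbst$ over $\ZZ_p$ along the ordinary locus of its special fiber. For $p=0$, let $\fM$ be $\Mbst$ over $\QQ$. We extend scalars to $K^\circ$ without changing notation. The superscript $\ord$ denotes the part of an analytification with ordinary reduction.

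The topological space of an analytic stack is the quotient of that of an atlas. For an analytification, it is the analytification of the coarse space.

The \emph{tube} $\cT_G$ is the generic fiber of the formal neighborhood of the unramified map $\cN_G\times_{\Mbst}\fM\to\fM$. Its points are the stable curves with ordinary reduction, together with a contraction of the dual graph of the reduction onto $G$. \'Etale locally the formal neighborhood is $\Spf B[[t_e:e\in E]]$, where $B$ is smooth over $K^\circ$ and $t_e$ is the smoothing parameter of the node $e$. So $\cT_G$ is covered by finitely many \emph{charts} $\cB\times\DD$, where $\cB$ is affinoid and $\DD$ is the open unit polydisc with coordinates $t_e$.

For $\ell\in(0,\infty]^E$, the inequalities $\val(t_e)\geq\ell_e$ define compact connected subsets $\DD(\ell)\subset\DD$ and $\cT_G(\ell)\subset\cT_G$. For $\ell=\infty$ we get $\cN_G^{\ord}$. Let $x_\ell\in\cT_G$ be the monomial point, at which $\sum b_\alpha t^\alpha$ has valuation $\min(\val(b_\alpha)+\ell\cdot\alpha)$, for the Gauss valuation on $B$. Sending $(G,\ell)$ to the image of $x_\ell$ defines a continuous section of the continuous map $\Trop\colon\Mb^{\an}\to\Mt$, and its image is $\Sk(\Mb)$. See \cite{ACP}, and \cite{Ber}, \cite{GRW} for the same construction on \'etale charts when the valuation is non-trivial.

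A finite cover $\fE\to\fM$ is \emph{Kummer \'etale} if, \'etale locally, it is a disjoint union of quotients of the cover that extracts $N'$-th roots of the equations of the branches of the boundary.

\begin{lemma}\label{lem:tame}
Let $\fE$ be Kummer \'etale, and let $\ell'\leq\ell$ in $(0,\infty]^E$. Reduction gives a bijection between the connected components of the pullback of $\fE$ to $\cT_G(\ell')$ and those of its pullback to the ordinary part of $\cN_{G,k}$. Each of the former has exactly one point over $x_\ell$.
\end{lemma}

\begin{proof}
In a connected local model, a monomial valuation has exactly one extension. So reduction identifies the fiber over $x_\ell$ with the set of generic points of the pullback to $\cN_{G,k}$. With its reduced structure this pullback is normal, so its generic points correspond to its connected components. The preimages of these under reduction are open and closed. Finally, every component of the pullback to $\cT_G(\ell')$ surjects onto $\cT_G(\ell')$, so it meets the fiber over $x_\ell$.
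\end{proof}

\subsection{The canonical subgroup}

We use the following result of Holmes and Orecchia \cite[Thm.~1.1 and Sect.~3]{HO}, which extends a construction of Chiodo to arbitrary bases.

\begin{fact}\label{fact:HO}
Let $r$ divide $q$, and pass to the stack over $\ZZ$ obtained from $\Mbst$ by extracting $q$-th roots of the branches of the boundary. There $\Pic^0[r]$ extends to a finite flat group scheme, and the $r$-th roots of a line bundle of degree divisible by $r$ extend to a torsor under it. The fiber of the group scheme at a curve with dual graph $G$ is an extension of $H_1(G;\ZZ/r)$ by the $r$-torsion of the generalized Jacobian.
\end{fact}

At ordinary points of characteristic $p$, the identity component of this fiber has constant rank $r^g$. So over the formal completion the identity components form a finite flat subgroup with \'etale quotient, the \emph{canonical subgroup}. At a curve whose components are all rational, it is the $r$-torsion of the torus $H^1(G;\mathbb G_m)$. On nearby smooth curves in characteristic zero, this is the span of the vanishing cycles.

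\begin{lemma}\label{lem:E}
The quotient of $\cS$ by the canonical subgroups extends to a Kummer \'etale cover $\fE\to\fM$. If $\chr K=p$, then over the ordinary locus $\ov\cS$ is universally homeomorphic to $\fE$.
\end{lemma}

\begin{proof}
The stack $\cS$ is the fiber product of those attached to the prime-to-$p$ part and to the $p$-part of $A$. The first is finite \'etale over $\mathcal M_{g,n}$, with local monodromy killed by $N'$. Its normalization is Kummer \'etale by Abhyankar's lemma \cite[XIII.5]{SGA1}. For the second, the quotient of the torsor in Fact~\ref{fact:HO} is finite \'etale over the completed root stack. It descends to $\fM$, because modulo $p$ extracting $q$-th roots is a universal homeomorphism and the group scheme of $q$-th roots of unity is connected.

In characteristic $p$, the map $\cS\to\fE$ over the smooth ordinary curves is a torsor under an infinitesimal group. As $\fE$ is normal, this map extends to a universal homeomorphism from the relative normalization.
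\end{proof}

For the rest of this section assume $\chr K=0$. On $\cY$ the group $\Pic^0[q]$ is identified with $H_1(\partial V;\ZZ/q)$. The locus where the canonical subgroup equals $L$ is open and closed in $\cY^{\ord}$. By normality it extends to an open and closed subset
\[
Y^{\can}\subset\ov\cY^{\ord}.
\]
This subset is stable under $P$, and disjoint from $fY^{\can}$ if $f\notin P$. Two elements of $P$ agree on $\wt H'\oplus\wt L$ exactly when they lie in the same coset of $U$. So Lemma~\ref{lem:E}, applied to $A=\wt H$, gives:
\begin{equation}\label{eq:modU}
Y^{\can}/U\text{ is open and closed in the generic fiber of a Kummer \'etale cover.}
\end{equation}

\subsection{Connectedness of the ordinary strata}

Let $C_\bc\subset Y_\bc^{\ord}$ be the preimage of $Y^{\can}$.

\begin{prop}\label{prop:conn}
The set $C_\bc$ is a connected component of the pullback of $\ov\cY$ to $\cN_G^{\ord}$, and its stabilizer is $P_\bc$.
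\end{prop}

\begin{proof}
This is clear for $q=1$, so assume $q>1$. Suppose first that all pieces of $\bc$ have genus zero. Then every curve in $\cN_G$ is ordinary and the vanishing cycles span $L$. So $C_\bc=Y_\bc^{\an}$, which is connected.

In general, $C_\bc$ is open and closed, and it is not empty, since it receives a map from $C_{\bc^+}$ for a cut refinement $\bc^+$. It is stable under $P_\bc$ and disjoint from its translates by the other elements of $\Pi$. As $\cN_G^{\ord}$ is connected, $C_\bc$ surjects onto it and $P_\bc$ permutes the components of $C_\bc$ transitively. It remains to show that there is only one.

Suppose that $\bc$ is basic with a piece of genus one. Then $\cN_G=\ov{\mathcal M}_{1,1}$, $\Pi_\bc=\SL_2(\ZZ/N)\times I_\bc$, and $Y_\bc$ is the modular curve of level $N$. Its special fiber is a union of smooth connected Igusa curves, indexed by $\mathbb P^1(\ZZ/q)$, which meet only at supersingular points \cite[Cor.~12.6.2, Thm.~13.7.6]{KM}. So $Y_\bc^{\ord}$ has $|\mathbb P^1(\ZZ/q)|=[\Pi_\bc:P_\bc]$ connected components, and $C_\bc$ is connected.

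Now let $\bc$ be arbitrary. If two cut refinements are disjoint, the images in $C_\bc$ of their connected strata meet, as both contain the image of the stratum of the union. By Subsection~\ref{sub:discs}, all these images lie in one component $C_0$ of $C_\bc$. Hence $C_0$ is stable under $\Mod(V)_\bc$. If $\bc'\supset\bc$ is basic, then $C_{\bc'}$ is connected, and $\bc'$ has a refinement that contains a cut refinement of $\bc$. So $C_{\bc'}$ maps to $C_0$, and $C_0$ is stable under $P_{\bc'}$. By Lemma~\ref{lem:group}(b) it is stable under $P_\bc$, and therefore $C_0=C_\bc$.
\end{proof}

\section{Monodromy along the skeleton}\label{sec:mon}

\subsection{Covers of a polydisc}

In this subsection we are in the wild mixed case. The valuations of the binomial coefficients give the following: if $s\in\QQ_p$ has order $p^j>1$ in $\QQ_p/\ZZ_p$, then
\begin{equation}\label{eq:binom}
(1+t)^s\text{ converges if and only if }\val(t)>\lambda_j .
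\end{equation}

For $F\subset E$, let $\DD_F\subset\DD$ be defined by $t_e=0$ for $e\notin F$. If $\rho\in K[[t_e]]$ has constant term $1$, let $\rho|_F$ be the series obtained by this substitution, and put
\[
\rho_F=\prod_{F'\subset F}(\rho|_{F'})^{(-1)^{|F\smallsetminus F'|}}.
\]
By inclusion and exclusion,
\begin{equation}\label{eq:IE}
\rho=\prod_{F\subset E}\rho_F,\qquad\rho_F\equiv1\mod\prod_{e\in F}t_e .
\end{equation}

Fix a disc system $\bc$ and a chart $\cB\times\DD$ of $\cT_G$. Let $b\in\cB(K)$ reduce to a point of the interior of $\cN_G$, and let $y$ be a point of $C_\bc$ over $b$. Let $Y_b$ be the connected component through $y$ of the pullback of $\ov\cY$ to $\{b\}\times\DD$.

Over this polydisc, each component of a Kummer \'etale cover has a single point over the origin. So \eqref{eq:modU} shows that the stabilizer of $Y_b$ lies in the abelian group $UI_\bc$. Over $\DD_F$, the component through $y$ maps to $Y_{\bc\smallsetminus F}$. By Fact~\ref{fact:strata} and \eqref{eq:UF}, its stabilizer lies in $U_FI_\bc$, and the stabilizers of its geometric points lie in $I_\bc$. Consequently each homomorphism $\chi\colon UI_\bc/I_\bc\to\ZZ/q$ defines an \'etale $\ZZ/q$-torsor $Z_\chi$ on $\DD$, whose monodromy on $\DD_F$ lies in $\chi(U_F)$.

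Choose a small $\varepsilon>0$ in the value group. Line bundles on the closed polydisc $\DD(\varepsilon)=\DD(\varepsilon,\dots,\varepsilon)$ are trivial. So on it $Z_\chi$ is the torsor of $q$-th roots of a unit $u$ with $u(0)=1$. Let $\rho=u^{1/q}\in K[[t_e]]$ be the formal root with constant term $1$.

\begin{prop}\label{prop:upper}
Let $\Gamma=(\bc,\ell)$ have finite weights. The connected component through $y$ of the restriction of $Y_b$ to $\DD(\ell)$ has stabilizer contained in $U_\Gamma I_\bc$.
\end{prop}

\begin{proof}
Let $\chi$ vanish on $U_\Gamma$. We must show that $Z_\chi$ is trivial on $\DD(\ell)$. By \eqref{eq:IE}, it suffices to show that each $\rho_F$ converges there.

Put $p^j=\min(q,p^{\nu(\ell(F))})$. Then $p^j$ kills $\chi(U_{F'})$ for all $F'\subset F$. So each $(\rho|_{F'})^{p^j}$ is a unit on $\DD(\varepsilon)$, and so is $\rho_F^{p^j}$. If $j=0$ we are done. Otherwise, $\rho_F^{p^j}-1$ has norm at most $1$ on $\DD(\varepsilon)$ and is divisible by $\prod_{e\in F}t_e$. On $\DD(\ell)$ its valuation is therefore at least $\ell(F)-|F|\varepsilon$. By \eqref{eq:nu} this exceeds $\lambda_j$ when $\varepsilon$ is small, and then $\rho_F$ converges by \eqref{eq:binom}.
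\end{proof}

For the converse we take a pants decomposition. Then $\cB$ is a point and $\cT_G=\DD$.

\begin{prop}\label{prop:lower}
Assume that all pieces of $\bc$ are pairs of pants, that the weights of $\Gamma=(\bc,\ell)$ lie in $\QQ_{>0}\cdot\val(p)$, and that $\ell(F)\neq\lambda_j$ for all $F$ and $j$. Then $U_\Gamma$ fixes every point of $Y_b$ over $x_\ell$.
\end{prop}

\begin{proof}
These points have a common stabilizer in the abelian group $UI_\bc$. Let $\chi\colon UI_\bc\to\ZZ/N$ vanish on it. We show that $\chi$ vanishes on $U_\Gamma$.

\smallskip
\emph{Step 1. The character $\chi$ vanishes on $I_\bc$.}

Rescale the coordinates so that $x_\ell$ is the Gauss point. The cyclic cover attached to $\chi$ is given by an $N$-th root of $t^\alpha u_0$, where $u_0$ is a unit with $u_0(0)=1$ and $\alpha_e$ generates the same subgroup of $\ZZ/N$ as $\chi(T_e)$. This function is an $N$-th power in the completed residue field $\mathcal H(x_\ell)$. Its reduction in $k(t_e:e\in E)$ is $t^\alpha$, so $N$ divides $\alpha$. Hence $\chi$ factors through $UI_\bc/I_\bc$, which is killed by $q$, and we may use the notation $Z_\chi$, $u$, $\rho$.

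\smallskip
\emph{Step 2. The series $\rho$ converges wherever $\val(t_e)>\ell_e$ for all $e$.}

This is Dwork's transfer argument; compare \cite{DGS}. In the rescaled coordinates, write $u=\sigma^q$ with $\sigma\in\mathcal H(x_\ell)$. The quotient $\partial^\alpha\sigma/(\alpha!\,\sigma)$ is a polynomial with rational coefficients in $u^{-1}$ and the derivatives of $u$. So it is an analytic function on $\DD(\ell)$, and its value at the origin is the coefficient of $t^\alpha$ in $\rho$. The operator $\partial^\alpha/\alpha!$ has norm at most $1$ on $\mathcal H(x_\ell)$, so this function has Gauss norm at most $1$. Thus the coefficients of $\rho$ are bounded.

\smallskip
\emph{Step 3. Restriction to a path.}

Let $F=\{e_1,\dots,e_s\}$ be a path with distinct vertices $v_0,\dots,v_s$, where $s\geq1$. Let $h$ and $h'$ be half-edges at $v_0$ and $v_s$ that are not part of the path. Let $d$ be a curve around these two holes in the corresponding genus zero piece of $\bc\smallsetminus F$. We claim that $p^{\nu(\ell(F))}\chi(\tau_d)=0$.

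The polydisc $\DD_F$ is a residue polydisc in $\cN_{G/F}=\ov M_{0,s+3}$. Place the marked points at $\infty,z_0=1,z_1,\dots,z_s,0$, so that $z_i$ belongs to $v_i$, the point $z_0$ is $h$, and the point $z_s$ is $h'$. The ratios $z_i/z_{i-1}$ are smoothing parameters of the $e_i$ over $\ZZ$. So we may use them as the coordinates $t_i$ on $\DD_F$, without changing their valuations.

On $\DD_F$, the torsor $Z_\chi$ is induced by the abelian cover $Y_{\bc\smallsetminus F}\to\ov M_{0,s+3}$, via the restriction of $\chi$ to the factor $U_F$ of $\Pi_{\bc\smallsetminus F}$. It is therefore the torsor of $q$-th roots of a unit on $M_{0,s+3}$. As it is unramified along $t_i=0$, we may take this unit to be
\[
\prod_{0\leq i<i'\leq s}(1-z_{i'}/z_i)^{n_{ii'}}=\prod_{0\leq i<i'\leq s}(1-t_{i+1}\cdots t_{i'})^{n_{ii'}} .
\]
The inertia along the divisor $z_0=z_s$ is generated by $T_d$. So $n_{0s}$ and $\chi(\tau_d)$ have the same order $p^j$ in $\ZZ/q$.

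Let $\rho'$ be the formal $q$-th root of this unit. It differs from $\rho|_F$ by a unit on $\DD_F\cap\DD(\varepsilon)$. By Step 2, it converges and does not vanish where $\val(t_i)>\ell_{e_i}$ for all $i$. The same is then true of
\[
\rho'_F=(1-t_1\cdots t_s)^{n_{0s}/q}.
\]
If $j\geq1$, then \eqref{eq:binom} gives $\ell(F)\geq\lambda_j$. Equality is excluded by hypothesis, so $\nu(\ell(F))\geq j$. This proves the claim.

\smallskip
Finally, by \eqref{eq:UF} and \eqref{eq:gens}, any group $U_F$ is generated by elements of $I_\bc$ and by twists $\tau_d$ as in Step 3, for paths contained in $F$. As $\nu$ is non-decreasing, $\chi$ vanishes on $U_\Gamma$.
\end{proof}

\subsection{The decomposition group}

Given $\Gamma=(\bc,\ell)$, we write $\ell^-$ for any vector of finite positive weights, with $\ell_e^-<\ell_e$ for all $e$, that is sufficiently close to $\ell$. Since the inequalities in \eqref{eq:nu} are strict, $(\bc,\ell^-)$ has the same groups $U_\Gamma$ and $D_\Gamma$ as $\Gamma$.

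\begin{thm}\label{thm:mon}
Assume $\chr K=0$. Let $Y_\Gamma$ be the connected component containing $C_\bc$ of the pullback of $\ov\cY$ to $\cT_G(\ell^-)$. Then the stabilizer of $Y_\Gamma$ is $D_\Gamma$, and $Y_\Gamma$ has exactly one point over $x_\ell$.
\end{thm}

\begin{proof}
For $q=1$ this follows from Fact~\ref{fact:strata} and Lemma~\ref{lem:tame}, so assume $q>1$. By Proposition~\ref{prop:conn}, $Y_\Gamma$ is well defined and stable under $P_\bc$.

\smallskip
\emph{Step 1. The stabilizer of $Y_\Gamma$ is contained in $D_\Gamma$.}

Put $Z=\ov\cY/D_\Gamma$. The image of $C_\bc$ is a section of $Z$ over $\cN_G^{\ord}$. The stabilizers of the geometric points of $C_\bc$ lie in $P_\bc\subset D_\Gamma$, so $Z\to\Mbst$ is \'etale along this section. The section therefore extends uniquely to the formal neighborhood of $\cN_G^{\ord}$ in $\cT_G$. We show that the extension converges on $\cT_G(\ell^-)$.

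Choose $\ell'<\ell^-$ with the same group $U_\Gamma$, and a chart $\cB\times\DD$. The formal section sends a function $\varphi$ on $Z|_{\cB\times\DD(\ell')}$ to a series $\sum\varphi_\alpha t^\alpha$, with $\varphi_\alpha\in\mathcal O(\cB)$. Let $b\in\cB(K)$ reduce to the interior. By Proposition~\ref{prop:upper}, the section converges on $\{b\}\times\DD(\ell')$. So $\val(\varphi_\alpha(b))+\ell'\cdot\alpha$ is bounded below by the minimum of $\val(\varphi)$, independently of $b$ and $\alpha$. These points $b$ compute the supremum norm on $\cB$, since the interior is dense in its reduction. Hence the series converges on $\cB\times\DD(\ell^-)$.

By uniqueness, the sections on the charts glue. As $Z$ is normal, the image of the resulting section is open and closed. Its preimage in the pullback of $\ov\cY$ contains $Y_\Gamma$, and meets a general geometric fiber in a single free $D_\Gamma$-orbit. The claim follows.

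\smallskip
\emph{Step 2. Some point of $Y_\Gamma$ over $x_\ell$ is fixed by $U_\Gamma$.}

Extend $\bc$ to a disc system $\bc'$ whose pieces are pairs of pants, and extend $\ell$ by zero. Choose a sequence of weights $\ell'$ on $\bc'$ that satisfy the hypotheses of Proposition~\ref{prop:lower} and tend to $\ell$. We can arrange that $\ell^-<\ell'<\ell$ on $\bc$, and that $\ell'(\bc'\smallsetminus\bc)$ is smaller than $\val(p)$ and than each $\ell_e-\ell'_e$ for $e\in\bc$. Then
\[
\nu\bigl(\ell'(F\cup(\bc'\smallsetminus\bc))\bigr)\leq\nu(\ell(F))\qquad\text{for all }F\subset\bc ,
\]
so that $U_{(\bc',\ell')}\supset U_\Gamma$.

The polydisc $\DD(\ell')$ maps to $\cT_G(\ell^-)$, and the component over it through the point $C_{\bc'}$ maps to $Y_\Gamma$. By Proposition~\ref{prop:lower}, we get a point of $Y_\Gamma$ fixed by $U_\Gamma$ over the image of each $x_{\ell'}$. These images tend to $x_\ell$. As $Y_\Gamma$ is compact Hausdorff, an accumulation point lies over $x_\ell$ and is fixed by $U_\Gamma$. In particular $U_\Gamma$ preserves $Y_\Gamma$, whose stabilizer is thus $D_\Gamma$.

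\smallskip
\emph{Step 3. There is no other point of $Y_\Gamma$ over $x_\ell$.}

The connected set $Y_\Gamma$ lies over $Y^{\can}$. By \eqref{eq:modU} and Lemma~\ref{lem:tame}, its points over $x_\ell$ lie in a single $U$-orbit. An element of $U$ that takes one of them to another preserves $Y_\Gamma$, so it lies in $U\cap D_\Gamma=U_\Gamma$. We conclude by Step 2.
\end{proof}

\section{The tropicalization of $\ov S$}\label{sec:sk}

\subsection{Components over a tube}

The field $K$ is now arbitrary.

\begin{prop}\label{prop:tube}
For $\Gamma=(\bc,\ell)$, the connected components of the pullback of $\ov\cS$ to $\cT_G(\ell^-)$ are indexed by $S_\Gamma^{\trop}=\Phi_K/D_\Gamma$, and each has exactly one point over $x_\ell$. The indexing is equivariant under $\Mod(V)$. If $\Gamma'=(\bc',\ell')$ has $\bc'\supset\bc$ and $\ell'>\ell^-$ on $\bc$, then the component of $\phi$ for $\Gamma'$ maps to the component of $\phi$ for $\Gamma$.
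\end{prop}

\begin{proof}
If $\chr K=0$, then $\ov\cS=(\ov\cY\times\Phi)/\Pi$, and we attach to $\phi$ the image of $Y_\Gamma\times\{\phi\}$. The first assertion is then Theorem~\ref{thm:mon}. The others hold because the sets $C_\bc$ are equivariant under $\Mod(V)$ and $C_{\bc'}$ maps to $C_\bc$.

If $\chr K=p>0$, we may replace $\ov\cS$ by $\fE$, by Lemma~\ref{lem:E}. By Lemma~\ref{lem:tame}, each component has one point over $x_\ell$, and the components are those of the pullback of $\fE$ to the special fiber of $\cN_G$. This last set does not depend on $K$, as $\fE$ is defined over $\ZZ_p$. Applying Lemma~\ref{lem:tame} again, we may compute it over $\CC_p$, on $\cN_G^{\ord}$. There $\fE$ pulls back to $(C_\bc\times\ov\Phi)/P_\bc$. By Proposition~\ref{prop:conn} its set of components is $\ov\Phi/P_\bc$, and the compatibilities follow as before.
\end{proof}

\subsection{The skeleton and the tropicalization map}

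\begin{proof}[Proof of Theorem C]
Let $\theta=\Trop\circ\pi^{\an}\colon\ov S^{\ord}\to\Mt$. Fix $\Gamma=(\bc,\ell)$, with dual graph $G$, and choose $\ell^-$ invariant under $\Aut(\Gamma)$. Let $\Omega$ be a small compact neighborhood of $\Gamma$ in $\Mt$. A tropical curve in $\Omega$ has a contraction onto $G$ that collapses only short edges and leaves the other lengths close to $\ell$, and this contraction is unique up to $\Aut(\Gamma)$. Hence $\theta^{-1}(\Omega)$ is the quotient by $\Aut(\Gamma)$ of the pullback of $\ov\cS$ to a closed subset of $\cT_G(\ell^-)$.

By Proposition~\ref{prop:tube}, $\theta^{-1}(\Omega)$ is a disjoint union of open and closed subsets $W_\Psi$, indexed by
\[
\Psi\in S_\Gamma^{\trop}/\Aut(\Gamma)=(\pi^{\trop})^{-1}(\Gamma).
\]
Each $W_\Psi$ contains exactly one point of $\Sk(\ov S)$ over $\Gamma$, which we call $\iota(\Psi)$. By equivariance, this defines a bijection $\iota\colon\St\to\Sk(\ov S)$ over $\Mt$. Compactness gives:
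\begin{quote}
$(*)$ If $y_i$ is a net in $W_\Psi\cap\Sk(\ov S)$ with $\theta(y_i)\to\Gamma$, then $y_i\to\iota(\Psi)$.
\end{quote}

Let $\Psi$ be the class of $(\Gamma,\phi)$, and let $\Gamma'$ tend to $\Gamma$ within a cone of $\mathcal D$. By the last assertion of Proposition~\ref{prop:tube}, $\iota(\Gamma',\phi)$ eventually lies in $W_\Psi$. So $\iota$ is continuous by $(*)$. Its source is quasi-compact and its target is Hausdorff, so it is a homeomorphism.

The ordinary part of $\Trop^{-1}(\Gamma)$ is connected, being the image of the locus $\val(t_e)=\ell_e$ in the tube over the interior of $\cN_{G,k}$. The map to it from $\theta^{-1}(\Gamma)\cap W_\Psi$ is open and closed, and its fiber over the point of the skeleton is a single point. So the sets $\theta^{-1}(\Gamma)\cap W_\Psi$ are the connected components of $\theta^{-1}(\Gamma)$. We define $\Trop_{\ov S}$ to have value $\Psi$ on this set. It extends $\iota^{-1}$, has connected fibers, and makes the diagram commute.

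It remains to prove continuity. A point $y'$ and the point $\iota(\Trop_{\ov S}(y'))$ lie in the same connected component of a fiber of $\theta$. So $\iota\circ\Trop_{\ov S}$ preserves each $W_\Psi$. If $y_i\to y$ and $\Trop_{\ov S}(y)=\Psi$, then $y_i$ eventually lies in $W_\Psi$, and $(*)$ shows that $\Trop_{\ov S}(y_i)\to\Psi$.
\end{proof}

\begin{remark}
Let $A=\ZZ/2$, $J=1$ and $\mu_i=0$, with $K$ trivially valued of characteristic different from $2$. Then $\Phi/\Pi_\bc$ is the set of components of the pullback of $\ov\cS$ to $\cN_G$, which \cite{CMP} identifies with the set of spin structures on the graph $G$. So $\St$ is their moduli space, except that we measure edge lengths on the stable model. The two tropicalization maps agree, since both are retractions that are constant on the connected components of the fibers of $\theta$.
\end{remark}

\begin{remark}\label{rem:sharp}
Take the same $A$, $J$ and $\mu_i$, with $K=\CC_2$ and $g\geq1$. Then $\Phi$ is the set of quadratic refinements of the intersection form on $H_1(\partial V;\ZZ/2)$. The odd forms, the even forms that vanish on $L$, and the even forms that do not vanish on $L$ are three non-empty $P$-stable subsets. By Remark~\ref{rem:comp} and Theorem C, the skeleton has at least three connected components. But $\ov S^{\an}$ has only two, so it does not retract onto its skeleton.
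\end{remark}

\end{document}
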